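# Smooth Stone–von Neumann equivalences for nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez, Gourevitch and Sahi identified the non-singular smooth representations of the Heisenberg group with modules over a commutative Schwartz algebra. We determine the exact range of this phenomenon for simply connected nilpotent Lie groups $N$. Let $U$ be an open semi-algebraic set of coadjoint orbits. The part of the Schwartz algebra of $N$ lying over $U$ is Morita equivalent to a commutative algebra if and only if $U/N$ is a Hausdorff quotient manifold. The smooth representations lying over $U$ are then equivalent to the differentiable $\mathcal S(U/N)$-modules.

As a step in the proof, we establish the nilpotent case of the Raeburn–Rosenberg conjecture on Dixmier–Douady classes.

## 1. Introduction

Let $H$ be a Heisenberg group with center $Z$. By the Stone–von Neumann theorem, an irreducible unitary representation of $H$ that is non-trivial on $Z$ is determined by its central character. Gomez, Gourevitch and Sahi [GGS, Theorem B] lifted this fact to an equivalence between categories of smooth nuclear Fréchet representations of $H$ and of $Z$. They require the generator of $Z$ to have an inverse that again generates a smooth representation of moderate growth.

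Kirillov's orbit method extends the classical theorem to every connected, simply connected nilpotent Lie group $N$. It attaches an irreducible unitary representation $\pi_f$ to each orbit $Nf\subset\mathfrak n^*$. In this paper we make the corresponding extension of the categorical theorem. Theorem A, the main result, characterizes the open sets of orbits over which it holds. Theorem B shows that the integrability condition in [GGS] is automatic. Theorem C is the unitary counterpart of Theorem A.

### 1.1. Statement of Theorem A

Let $A=\mathcal S(N)$ be the convolution algebra of Schwartz functions. For an open invariant set $U\subset\mathfrak n^*$ put
$$A_U=\{a\in A:\ \pi_f(\wp\cdot a)=0\text{ for all }f\notin U\text{ and all polynomials }\wp\text{ on }N\}.$$
If $N$ is abelian and $U$ is semi-algebraic, the Fourier transform identifies $A_U$ with $\mathcal S(U)$.

Let $\mathcal S\mathrm{Mod}(N)$ be the category of smooth Fréchet representations of moderate growth. Let $\mathcal S\mathrm{Mod}(N)_U$ consist of those $V$ for which $A_U\hat\otimes V\to V$ is onto. For a Nash manifold $T$, let $\mathcal S\mathrm{Mod}(T)$ be the category of Fréchet $\mathcal S(T)$-modules $\rho$ for which $\mathcal S(T)\hat\otimes\rho\to\rho$ is onto.

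We call Fréchet algebras $B,B'$ *Morita equivalent* if there are Fréchet bimodules $E,E'$ with surjective, mutually associative, continuous bimodule pairings $E\hat\otimes E'\to B$ and $E'\hat\otimes E\to B'$.

**Theorem A** (See §8). *For a non-empty open invariant semi-algebraic set $U\subset\mathfrak n^*$, the following are equivalent.*

1. *$T=U/N$ is a Hausdorff manifold and $U\to T$ is a submersion.*
2. *$A_U$ is Morita equivalent to a commutative Fréchet algebra.*

*When they hold, $T$ is a Nash manifold, and there is a nuclear $\Omega\in\mathcal S\mathrm{Mod}(N)_U$ with a commuting action of $\mathcal S(T)$ such that*
$$C:\mathcal S\mathrm{Mod}(N)_U\leftrightarrows\mathcal S\mathrm{Mod}(T):I,\qquad C(V)=\overline\Omega\,\hat\otimes_N V,\quad I(\rho)=\Omega\,\hat\otimes_{\mathcal S(T)}\rho$$
*are quasi-inverse. These functors preserve nuclearity, and $I$ takes the one-dimensional module at $t\in T$ to the smooth vectors of $\pi_t$.*

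Here $\hat\otimes_N$ denotes the Hausdorff coinvariants of the diagonal action.

In [GGS], $\Omega$ is induced from a polarization. In general there is no continuous family of polarizations, even locally. For example, let $[X_1,X_2]=Y$ and $[X_i,Y]=Z_i$, and take $U=\{(z_1,z_2)\ne0\text{ or }y>0\}$. Condition (1) holds, with quotient map $(z_1,z_2,\,y^2/2+z_2x_1-z_1x_2)$. For $(z_1,z_2)\neq0$ the only polarization is $\mathbb R(z_2X_1-z_1X_2)+[\mathfrak n,\mathfrak n]$, and it has no limit as $(z_1,z_2)\to0$.

### 1.2. Statement of Theorem B

Let $\mathcal U$ be the complex enveloping algebra of $\mathfrak n$. A real invariant polynomial $\Phi$ on $\mathfrak n^*$ determines a central element $z\in\mathcal U$ with $\pi_f(z)=\Phi(f)$.

**Theorem B** (See §9). *Suppose that $U=\{\Phi\ne0\}$ satisfies condition (1) of Theorem A. Then $V\in\mathcal S\mathrm{Mod}(N)$ lies in $\mathcal S\mathrm{Mod}(N)_U$ if and only if $z$ is bijective on $V$.*

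Every $N$ has such a $\Phi\neq0$, namely the Pfaffian attached to the generic orbits [CG, §§3.1, 4.3].

If $N$ has square-integrable representations modulo its center $Z$, take the Pfaffian of Moore and Wolf [MW]. Then $T=\{\Phi\neq 0\}\subset\mathfrak z^*$. Applying Theorems A and B to both $N$ and $Z$, we find that *the representations of $N$ and of $Z$ on which $z$ is bijective form equivalent categories*. For $N=H$ this gives the equivalence of [GGS] with no integrability or nuclearity hypothesis. By Theorem B for $Z$ and [GGS, Lemma 4.3], bijectivity of $z$ already implies non-singularity.

### 1.3. Statement of Theorem C

The subquotients of $C^*(N)$ are the algebras $C^*(N)_X$ with spectrum $X/N$, where $X\subset\mathfrak n^*$ is invariant and locally closed. Call $X$ *proper* if for each compact $K\subset X$ there is a compact $L\subset N$ with $K\cap Nf\subset Lf$ for all $f\in K$.

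**Theorem C** (See §5). *The following are equivalent.*

1. *$X$ is proper.*
2. *$C^*(N)_X$ has continuous trace.*
3. *$X/N$ is Hausdorff and $C^*(N)_X$ is strongly Morita equivalent to $C_0(X/N)$.*

Raeburn and Rosenberg conjectured (2)⇒(3) for exponential groups [RR, Conjecture 4.18]. It was known for two-step nilpotent groups [LR], for some further families [BBL], for the ideal of flat orbits [GK], and for nilpotent groups with an abelian subgroup of codimension one [BB]. We do not treat non-nilpotent groups.

### 1.4. Related results

The quotient of $A$ attached to one orbit was described by Howe [Ho], and infinitesimal neighborhoods of one orbit were studied by du Cloux [dC1]. Fourier inversion for compactly supported families of kernels within a stratum is proved in [LLM]. An algebraic analog for generic orbits is in [Di3, §4.7].

We use the smooth functional calculus of Dixmier and Hulanicki [Di1, Hu], much as Ludwig used it for minimal ideals [Lu1]. Properness is modeled on Williams' criterion for transformation groups [Wi], and our proof of (2)⇒(1) in Theorem C is close to the limit formulas for characters in [Lu2].

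### 1.5. Structure of the paper

In §2 we collect preliminaries. In §3 we study proper sets, and in §4 we estimate kernels. In §5 we prove Theorem C. In §6 we show that traces are Schwartz functions on $T$, and in §7 we find the local structure of $A_U$. Theorems A and B are proved in §8 and §9.

### 1.6. Ideas of the proofs

We replace polarizations by elements of $A_U$ that act as rank one projections near a given orbit. They are built one orbit at a time, with semi-algebraic but discontinuous bounds. Lemma 6.1 turns such bounds into uniform polynomial ones.

The obstruction to gluing the projections is a Dixmier–Douady class. This class does not change when the orbits are dilated. After a large dilation, the ground state of a nearly harmonic oscillator gives a global projection, so the class vanishes.

## 2. Preliminaries

We fix inner products on $\mathfrak n$ and on the terms $\mathcal U_k$ of the standard filtration. Convolution is written as juxtaposition, and $\|a\|$ is the $C^*$-norm. The letters $p,p',p_m$ denote continuous seminorms. An estimate such as $p(\cdots)\le R^{-m}p'(a)$ means that for all $p$ and $m$ there is such a $p'$. The letter $M$ denotes a constant that may change from line to line.

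### 2.1. The orbit method

We use the following facts from [CG, Br, Di3]. The Kirillov map $\mathfrak n^*/N\to\widehat N$ is a homeomorphism. The annihilators $I_f\subset\mathcal U$ of the $\pi_f$ are maximal ideals, distinct for distinct orbits. Put $\hat a(f)=\int a(\exp Y)e^{if(Y)}dY$, and let $\beta$ be the normalized Liouville measure. Then
$$\tau_a(f):=\operatorname{tr}\pi_f(a)=\int_{Nf}\hat a\,d\beta .$$

In a fixed Jordan–Hölder basis, each orbit has a set $J$ of *jump coordinates*, which map it diffeomorphically onto $\mathbb R^J$. In these coordinates $\beta$ is Lebesgue measure times a constant that is semi-algebraic in $f$. The map $n\mapsto nf$ has a polynomial section, of degree bounded independently of $f$.

A *plane* is an affine subspace $x=f+\mathfrak p^\perp$, where $\mathfrak p$ is a subalgebra with $f([\mathfrak p,\mathfrak p])=0$. Limits of planes are planes. Write $P=\exp\mathfrak p$, and let $f_x$ be the point of $x$ nearest to $0$.

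Let $\pi_x$ be the unitary representation by left translations on functions satisfying $v(n\exp Y)=e^{-if(Y)}v(n)$ for $Y\in\mathfrak p$. Put $\mathcal J_x=\sum_{Y\in\mathfrak p}(Y-if(Y))\,\mathcal U$. By the Poincaré–Birkhoff–Witt theorem (PBW),
$$u\in\mathcal J_{nx}\iff(\pi_x(u)v)(n)=0\text{ for all smooth }v.\tag{2.1}$$

Call $x$ *Lagrangian* if $2\dim x=\dim Nf$. In that case $\pi_x\cong\pi_f$, $x=Pf$, $N_f\subset P$, and the planes $nx$, $n\in N/P$, partition $Nf$. Every $f$ lies on a Lagrangian plane.

For any plane, $\pi_x=\int^\oplus_{x/P}\pi_{f'}$ with respect to the image of the Lebesgue measure class [CGG, Li]. Thus $\pi_x(a)=0$ if and only if $\pi_{f'}(a)=0$ for all $f'\in x$. If $x$ is not Lagrangian, all $P$-orbits in $x$ are null sets, so $\pi_x(a)$ is never a non-zero compact operator.

Put $k_a(x)=(2\pi)^{-\dim x}\int_x\hat a$, using Euclidean measure. Let $\mu_x$ be the invariant measure on $N/P$ divided by the Jacobian of $\operatorname{Ad}n:\mathfrak p\to\operatorname{Ad}(n)\mathfrak p$. It depends continuously on $x$, and $n\mapsto ny$ carries $\mu_{yx}$ to $\mu_x$. The diagonal of the integral kernel of $\pi_x(a)$ is the density $k_a(nx)\,d\mu_x(n)$. Hence
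$$\operatorname{tr}\pi_x(a)=\int_{N/P}k_a(nx)\,d\mu_x(n)\tag{2.2}$$
if $x$ is Lagrangian or $a\ge0$. In the Lagrangian case, (2.2) disintegrates $\beta$ along the planes $nx$. By (2.1), $k_{ua}(x)=k_{au^*}(x)=0$ for $u\in\mathcal J_x$.

### 2.2. The Schwartz algebra

Every polynomial on $N$ is a matrix coefficient of a unipotent upper triangular representation $F$. The map $a\mapsto a_F=(F_{ij}\cdot a)$ is a homomorphism into triangular matrices over $A$, with all diagonal entries equal to $a$. It follows that $A_U$ is a closed $*$-ideal. By the Leibniz rule it is stable under all differential operators with polynomial coefficients.

Fix a smooth $\phi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$.

**Lemma 2.1.**

1. *$p(a)\le\|a\|^{1/4}p'(a)^{3/4}$ for $a\in A$.*
2. *Let $h=(h_1,\dots,h_l)$ be commuting Hermitian elements of $A$, and let $G\in C^\infty(\mathbb R^l)$ be bounded with all its derivatives. Then $G(h)-G(0)$ lies in the closed subalgebra of $A$ generated by $h$, and*
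$$p(G(h)-G(0))\le\|G\|_{C^M}\Big(2+\sum p'(h_i)\Big)^M,$$
*where $M,p'$ depend only on $p,l$.*
3. *If $h=h^*\in A$ and $\pi_f(h)\le1/8$ for all $f\notin U$, then $\phi(h)\in A_U$. The algebra $A_U$ is dense in $C^*(N)_U$.*

*Proof.* (1) A parametrix for a power of the Laplacian gives $\delta=\sum\varphi_iu_i$ with $\varphi_i\in L^2$ and $u_i\in\mathcal U$. So $\|a\|_2^2=\sum\langle a\varphi_i,au_i^*\rangle\le\|a\|p'(a)$. Also $\|Da\|_2^2\le\|a\|_2\|D^*Da\|_2$ for every polynomial differential operator $D$.

(2) For a single Hermitian $h$, the matrix $h_F-h\,\mathrm{Id}$ is strictly triangular, so the Dyson expansion of $e^{ish_F}$ terminates. Its operator norm for $|s|\le1$ is therefore bounded by a polynomial in $p'(h)$.

Write $e^{ih}-1-ih=hwh$ with $w=-\int_0^1(1-s)e^{ish}ds$. For $u\in\mathcal U$, estimate $(uhwh)_F=(uh)_Fw_Fh_F$ by the operator norms of the first two factors and the $L^2$-norm of the last. This gives $p(e^{ih}-1)\le(2+p'(h))^M$. Now cut $G$ off outside a ball containing $0$ and the joint spectrum, and apply Fourier inversion.

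(3) We have $\phi(h)=\phi(h)\phi(2h)^m$ for all $m$, and $\pi_f(\phi(2h)_F)$ is strictly triangular for $f\notin U$. Hence $\phi(h)\in A_U$. Given $f\in U$, approximating a positive element of $C^*(N)_U$ gives such an $h$ with $\pi_f(\phi(h))\ne0$. So the closure of $A_U$ is the ideal with spectrum $U/N$. ∎

Choose $b\in A$ with $\hat b$ real and equal to $1$ near $0$. Put $\hat b_\epsilon(f)=\hat b(\epsilon f)$ for $0<\epsilon\le1/2$. Then $b_\epsilon$ is Hermitian, and its seminorms are bounded by powers of $1/\epsilon$. Its moments of positive order vanish, so in any $V\in\mathcal S\mathrm{Mod}(N)$ Taylor's formula gives
$$p(b_\epsilon v-v)\le\epsilon^mp'(v).\tag{2.3}$$
For unitary representations and Sobolev norms, this estimate is uniform in the representation.

### 2.3. Semi-algebraic geometry

We use quantifier elimination and semi-algebraic choice freely [BCR]. Semi-algebraic functions are not assumed continuous. A semi-algebraic function of one variable is eventually bounded by a power, and the exponent is uniform in semi-algebraic families. Consequently, if $\nu\ge2$ is a proper semi-algebraic function, then every locally bounded semi-algebraic function is bounded by a power of $\nu$.

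For Schwartz and tempered functions on Nash manifolds see [dC2, AG]. A Nash manifold has a finite open cover by Nash copies of $\mathbb R^r$ [Sh, I.5.12], and finite covers admit tempered partitions of unity. In particular Lemma 2.1(1) holds in $\mathcal S(T)$ with the supremum norm.

## 3. Proper sets of orbits

Write $q:X\to X/N$ for the quotient map. A *slice* at $f$ is an open ball $S$ about $f$ in an affine complement to the tangent space of $Nf$, so small that $N\times S\to\mathfrak n^*$ is a submersion. For an open set $U$ and $f\in U$ put
$$\nu(f)=2+|f|+\operatorname{dist}(f,\mathfrak n^*\setminus U)^{-1}.$$

**Lemma 3.1.** *$X$ is proper if and only if $X/N$ is Hausdorff and each $f\in X$ has a slice meeting every orbit in $X$ at most once. In that case:*

1. *the orbit dimension is locally constant on $X$;*
2. *if $f_k\to f$ and $y_kf_k\to f$ in $X$, then $y_k\in y_k'N_{f_k}$ with $y'_k\to1$;*
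3. *$q$ has a continuous section.*

*Proof.* Let $X$ be proper. The orbit relation is closed and $q$ is open, so $X/N$ is Hausdorff.

Let $f_k\to f$, and let $N'\subset N_f$ be a limit point of the groups $N_{f_k}$. Take $L$ for a compact neighborhood of $f$. Each $y\in N_f$ lies in $LN_{f_k}$ for large $k$, so $N_f\subset LN'$. Since $N_f/N'$ is a Euclidean space, $N'=N_f$. This proves (1). It also proves (2), because $y_k'$ can be taken bounded, and its limit points then lie in $N_f=\lim N_{f_k}$.

We may even take $y_k'\in\exp\mathfrak m$, where $\mathfrak m$ is a complement to $\mathfrak n_f$. The map $(Y,f')\mapsto\exp(Y)f'$ is injective on $\mathfrak m\times S$ near $(0,f)$. So small slices have the stated property.

Conversely, assume the two conditions, and let $f_k\to f$ and $f_k'\to f'$ in $X$ with $f'_k\in Nf_k$. Then $f'=yf$ for some $y$. Both $f_k$ and $y^{-1}f_k'$ are translates of points of the slice by elements tending to $1$, and these two points coincide. So $X$ is proper.

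For (3), slices give local sections. Two sections over the same open set are locally related by $\sigma'=y\sigma$, with $y$ a continuous $N$-valued function. Two such functions $y,y'$ can be patched by $y\exp(\theta\log(y^{-1}y'))$, where $\theta$ is a cutoff. So $y$ exists on the whole open set. Then $\exp(\theta\log y)\sigma$ patches $\sigma$ and $\sigma'$. Now induct over a countable locally finite cover. ∎

**Lemma 3.2.** *An open invariant set $U$ is proper if and only if it satisfies condition (1) of Theorem A. If it is also semi-algebraic, then $q:U\to T$ is a submersion of Nash manifolds.*

*Proof.* The first assertion follows from Lemma 3.1, with slices as charts. For the second we need a finite semi-algebraic atlas.

Let $S_J$ be the subspace on which the coordinates in $J$ vanish. Let $S_J'$ consist of the points $f\in S_J\cap U$ at which $S_J$ is a complement to the tangent space of $Nf$, and such that $\nu(f)<\nu(f')$ for all other $f'\in S_J\cap Nf$. These sets are semi-algebraic and inject into $T$. An orbit with jump set $J$ meets $S_J'$, so their images cover $T$.

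It remains to see that $S_J'$ is open in $S_J$. Otherwise there are $f_k\to f\in S'_J$ in $S_J$, and points $f_k'\ne f_k$ of $S_J\cap Nf_k$ with $\nu(f_k')\le\nu(f_k)$. A subsequence of $f_k'$ converges in $U$, necessarily to $f$. This contradicts the injectivity of $q|_{S_J}$ near $f$. ∎

## 4. Decay of kernels

Let $X$ be a proper semi-algebraic set, closed in an open invariant semi-algebraic set $U$, whose orbits all have dimension $2d$. Let $\mathcal P$ be the set of Lagrangian planes in $X$.

A limit of such planes that meets $U$ also meets $X$, so it belongs to $\mathcal P$ by its dimension. Thus the planes in $\partial\mathcal P=\overline{\mathcal P}\setminus\mathcal P$ are disjoint from $U$, and $\nu(x):=\nu(f_x)$ is a proper function on $\mathcal P$.

**Proposition 4.1.** *For $a\in A_U$ and $x\in\mathcal P$,*
$$\int_{N/P}\nu(nx)^m|k_a(nx)|\,d\mu_x(n)\le p_m(a),$$
*with $p_m$ independent of $x$. Moreover, $\tau_a$ is continuous on $X$.*

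*Proof.* Let $x_0\in\partial\mathcal P$. For every polynomial differential operator $D$ we have $\pi_{x_0}(Da)=0$, and so $k_{Da}(x_0)=0$.

A plane $x$ at distance $\delta\le1$ from $x_0$ equals $\exp(\zeta)x_0$, for an infinitesimal Euclidean motion $\zeta$ of size $O(\delta(1+|f_x|))$. The derivatives of $\theta\mapsto k_a(\exp(\theta\zeta)x_0)$ are obtained by applying powers of $\zeta$ to $\hat a$, so they vanish at $0$. Hence $|k_a(x)|\le\delta^m(1+|f_x|)^mp_m(a)$.

We also have $|k_a(x)|\le(1+|f_x|)^{-m}p_m(a)$. The function $2+|f_x|+\operatorname{dist}(x,\partial\mathcal P)^{-1}$ is proper on $\mathcal P$, so a power of it bounds $\nu$. Therefore $|k_a(x)|\le\nu(x)^{-m}p_m(a)$.

Next we claim that
$$\mu_x\{n:\nu(nx)\le R\}\le R^M\qquad(R\ge2).\tag{4.1}$$
After changing the base point we may assume $\nu(x)\le R$. If $\nu(nx)\le R$, then properness and §2.3 give $y$ with $f_{nx}=yf_x$ and $|\log y|\le R^M$. The planes $yx$ and $nx$ meet, so $nP=yP$. Images of balls in $N/P$ have polynomially bounded $\mu_x$-measure, uniformly in $\mathfrak p$. This proves (4.1), and a dyadic decomposition gives the integral estimate.

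Thus (2.2) is a uniform limit of the integrals with a cutoff $1-\phi(\nu(nx)/R)$ inserted. For $x$ in a compact set, their integrands are continuous and supported in $LP/P$ with a fixed compact $L$. So they are continuous in $x$. Finally, Lagrangian planes through a convergent sequence in $X$ have a convergent subsequence in $\mathcal P$. Hence $\tau_a$ is continuous. ∎

## 5. The unitary equivalence

Let $X$ be proper, with orbits of dimension $2d>0$. Let $X_j$ be an orthonormal basis of $\mathfrak n$. For $f\in X$, let $\pm i\omega_1,\dots,\pm i\omega_d$, with $\omega_j>0$, be the non-zero eigenvalues of the matrix $f([X_j,X_l])$. Put
$$E(f)=\sum\omega_j+\min\omega_j,\qquad H_{f,\lambda}=-\lambda^{-1}\sum_j(X_j-i\lambda f(X_j))^2 .$$
The next lemma is a form of the harmonic approximation [Si].

**Lemma 5.1.** *For all large $\lambda$, locally uniformly in $f\in X$, the form $\langle\pi_{\lambda f}(E(f)-H_{f,\lambda})v,v\rangle$ on smooth vectors has positive index exactly one.*

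*Proof.* It suffices to treat sequences $f_k\to f$ and $\lambda_k\to\infty$, with Lagrangian planes $x_k\ni f_k$ converging to a Lagrangian plane $x=f+\mathfrak p^\perp$. Let $Q_k$ be the form of $H_{f_k,\lambda_k}$ in $\pi_{\lambda_kx_k}$. By (2.1),
$$Q_k(v)\ge\lambda_k\int_{N/P_k}\operatorname{dist}(f_k,nx_k)^2|v(n)|^2dn.\tag{5.1}$$

Choose a complement $\mathfrak r$ to $\mathfrak p$ and a small ball $B\subset\mathfrak r$ about $0$. The map $Y\mapsto f([Y,\cdot])|_{\mathfrak p}$ is injective on $\mathfrak r$. So $\operatorname{dist}(f_k,\exp(Y)x_k)\ge c|Y|$ on $B$ for large $k$, with $c>0$. Outside $\exp(B)P_k$ the distance is bounded below, by Lemma 3.1(2) and the equality $x_k=P_kf_k$.

On $\sqrt{\lambda_k}B$ put
$$\tilde v(Y)=\lambda_k^{-d/4}e^{i\sqrt{\lambda_k}f_k(Y)}v\big(\exp(Y/\sqrt{\lambda_k})\big).$$
For $W\in\mathfrak n$, the element $\lambda_k^{-1/2}(W-i\lambda_kf_k(W))$ acts on $\tilde v$ by a first order operator. By the Campbell–Hausdorff formula, its coefficients converge smoothly on compact sets to those of
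$$\varrho(W)=-\partial_{W_{\mathfrak r}}-\tfrac i2f([Y,W+W_{\mathfrak p}]).$$
These operators vanish for $W\in\mathfrak n_f$ and satisfy $[\varrho(W),\varrho(W')]=if([W,W'])$. They form the Schrödinger representation. So $-\sum\varrho(X_j)^2$ has eigenvalues $\sum\omega_j(2n_j+1)$, and $E(f)$ lies strictly between the first two, counted with multiplicity.

Test functions in $C_c^\infty(\mathfrak r)$ show that the index is at least one for large $k$. Suppose it is at least two along a subsequence, and take orthonormal pairs spanning subspaces on which $Q_k\le E(f_k)$. Their rescalings are bounded in $H^1_{\rm loc}$, and by (5.1) no mass escapes to infinity. By Rellich's theorem, a subsequence converges in $L^2$ to an orthonormal pair. By lower semicontinuity, the oscillator form is at most $E(f)$ on its span. This is impossible. ∎

*Proof of Theorem C.* The implication (3)⇒(2) is standard.

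(1)⇒(2). Since $X/N$ is Hausdorff, the assertion is local. Take a slice $S$ as in Lemma 3.1, and put $S'=\{f\in S:Nf\cap S=\{f\}\}$. Intersections of orbits with $S$ are transversal, so they persist under perturbation. Hence $X'=NS'$ is closed in the open set $U=NS$, and its orbits have dimension $\operatorname{codim}S$. Both sets are semi-algebraic.

The set $X'$ is proper, because each compact subset of $U$ lies in $LS$ for a compact $L$. By Proposition 4.1 and Lemma 2.1(3), $C^*(N)_{X'}$ has continuous trace. So does its subquotient $C^*(N)_{X\cap U}$.

(2)⇒(1). The quotient is Hausdorff. So it suffices to show, when $f_k\to f$ and $y_kf_k\to f$ in $X$, that a subsequence of $y_k$ is bounded modulo $N_{f_k}$.

Choose an open invariant $U$ in which $X$ is closed, and $a=\phi(h)$ as in Lemma 2.1(3) with $\pi_f(a)\ne0$. Since $a=a\phi(2h)$, it lies in the minimal dense ideal of $C^*(N)_U$. Hence $\tau_a$ is continuous on $X$.

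Pass to a subsequence for which Lagrangian planes $x_k\ni f_k$ converge to a plane $x$, and $y_kx_k\to x'$. By (2.2) and Fatou's lemma, $\operatorname{tr}\pi_x(a)\le\tau_a(f)$. So $\pi_x(a)$ is compact and non-zero, and $x$ is Lagrangian. The same holds for $x'$.

Hence, for a suitable compact $L$ and large $k$, each of $LP_k$ and $Ly_kP_k$ carries more than half of the integral (2.2) for $x_k$. These sets therefore meet, and $y_k=l_kn_k$ with $l_k$ bounded and $n_k\in P_k$. A subsequence of $n_kf_k$ converges to a point $nf$ of $x=Pf$, with $n\in P$. Since $P\to x$ is a submersion, the implicit function theorem gives $n_k'\to n$ with $n_k'f_k=n_kf_k$. The elements $l_kn_k'$ are the required bounded representatives.

(1)⇒(3). By [Di2, Ch. 10], we must show that the Dixmier–Douady class in $\check H^3(X/N,\mathbb Z)$ vanishes. This class is compatible with restriction, and it vanishes when there is a continuous field of rank one projections. By Lemma 3.1(1) we may assume that the orbits have constant dimension $2d$. The case $d=0$ is trivial.

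The set $\tilde X=\{(\lambda f,\lambda):f\in X,\ \lambda>0\}$ is proper for the group $N\times\mathbb R$. It gives a continuous trace algebra over $X/N\times\mathbb R_{>0}$, whose restriction to $\lambda=1$ is $C^*(N)_X$. By homotopy invariance, it suffices to find a continuous field of rank one projections over the graph of one continuous function $\lambda(t)$.

Let $\sigma$ be a continuous section of $q$, and take $\lambda(t)$ so large that Lemma 5.1 applies at $\sigma(t)$. Let $\mathsf h\in A$ be the heat kernel of $\sum X_j^2$ at time one. In any unitary representation its range is dense in the form domain of the Laplacian. Therefore
$$\mathsf h\,\big(E(\sigma(t))-H_{\sigma(t),\lambda(t)}\big)\,\mathsf h$$
has exactly one positive eigenvalue in $\pi_{\lambda(t)\sigma(t)}$, counted with multiplicity. Its positive part is a norm continuous family in $C^*(N)$, which acts on our field by multipliers. It has rank one at every point of the graph, and its range projections form the required field. ∎

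## 6. Smoothness of traces

From now on $U$ is non-empty, open, semi-algebraic and proper, and we apply §4 with $X=U$. By Lemma 3.1(1), the orbits in $U$ have the maximal dimension $2d$. Put $r=\dim T$. The function $\nu(t)=\min_{q^{-1}(t)}\nu$ is continuous and proper on $T$.

Fix a finite atlas of Nash charts isomorphic to $\mathbb R^r$. Collapsing the complement of each chart embeds $T$ in a product of spheres. This gives a semi-algebraic metric, with balls $B(t,\delta)$. The Lipschitz constant for this metric is a continuous seminorm on $\mathcal S(T)$. For computations at $t$ we use the first chart containing $t$.

### 6.1. Moderate families

Consider objects depending on $(t,R)\in T\times[2,\infty)$. A family in a Fréchet space is *moderate* if there is a semi-algebraic function $c(t,R)\ge2$ such that each continuous seminorm of the family is bounded by a power of $c$. A statement holds *near $t$* if it holds on $B(t,1/c(t,R))$ for some such $c$. Coordinate balls give the same notion. Further parameters are allowed, provided the bounds are uniform in them.

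Continuous multilinear maps and the functional calculus preserve moderate families. When $c=R$ we call the family *$R$-bounded*.

**Lemma 6.1.** *Given $c$, there is $M$ with the following property. If $R\in\{2,4,8,\dots\}$ and $\nu(s)\le R$, then some $t$ satisfies $c(t,R)\le R^M$ and $\operatorname{dist}(s,t)<1/(2c(t,R))$.*

*Proof.* Take the infimum of $c(t,R)$ over all $t$ satisfying the last inequality. It is finite, semi-algebraic in $(s,R)$, and upper semicontinuous in $s$. Its supremum over the compact set $\{\nu\le R\}$ is thus a finite semi-algebraic function of $R$. ∎

So a moderate construction valid near each $t$ yields, for each $s$ with $\nu(s)\le R$, an $R$-bounded construction valid on $B(s,R^{-M})$.

We glue such constructions as follows. By §2.3, each such $s$ has coordinates of size $R^{O(1)}$ in some chart, and $B(s,R^{-M})$ contains a coordinate ball of radius $R^{-O(1)}$. Grids in the charts therefore give $R^{O(1)}$ functions $\psi_\alpha\ge0$, $R$-bounded in $\mathcal S(T)$, such that
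$$\operatorname{supp}\psi_\alpha\subset B(s_\alpha,R^{-M}),\quad\nu(s_\alpha)\le R,\quad\sum\psi_\alpha\le1,\quad\sum\psi_\alpha=1\text{ on }\{\nu\le R\}.\tag{6.1}$$

### 6.2. The trace map

**Proposition 6.2.**

1. *The map $a\mapsto\tau_a$ is continuous from $A_U$ to $\mathcal S(T)$.*
2. *There are polynomial differential operators $D_{t,1},\dots,D_{t,r}$ on $N$, of bounded degree and semi-algebraic in $t$, such that $\partial_j\tau_a(t)=\tau_{D_{t,j}a}(t)$ whenever $a\in A_U$ or $\hat a\in C_c^\infty(U)$.*

*Proof.* (1) Integration against the Nash density $\beta$ along the fibers of the Nash submersion $q$ is a continuous map $q_*:\mathcal S(U)\to\mathcal S(T)$. Put $w(f)=(1+|f|^2)^{-d-1}$. Jump coordinates show that $\int_{q^{-1}(t)}w\,d\beta\le c_0(t)$, with $c_0$ semi-algebraic. By compactness we can choose the following, semi-algebraically in $(t,R)$:

- $R_1=(c_0(t)+1)R$;
- $R_2>R_1$ such that $\nu(x)<R_2$ for every $x\in\mathcal P$ meeting $q^{-1}(t)\cap\{|f|\le R_1\}$;
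- $R_3$ such that $\nu(f)<R_3$ whenever $f\in x\in\mathcal P$, $\nu(x)\le R_2$ and $|f|\le R_2$.

Take a moderate $\kappa\in C_c^\infty(U)$ with $0\le\kappa\le1$, equal to $1$ on $\{\nu\le R_3\}$ and supported in $\{\nu\le4R_3\}$. For $s$ near $t$ we have $q_*(\kappa w)(s)\le c_0(t)+1$.

Consider the points $f$ with $|f|\le R_1$ and $\nu(f)\le4R_3$ that lie on a plane $x\in\mathcal P$ with $\nu(x)\ge R_2$. They form a compact semi-algebraic set disjoint from $q^{-1}(t)$. So this set is disjoint from $q^{-1}(s)$ for $s$ near $t$.

For such $s$, partition $q^{-1}(s)$ into planes $nx$. Let $O$ be the union of those with $\nu(nx)\le R_2$, and $O'$ the union of the others. Then
$$\tau_a(s)-q_*(\kappa\hat a)(s)=\int_{O'}\hat a\,d\beta+\int_O(1-\kappa)\hat a\,d\beta-\int_{O'}\kappa\hat a\,d\beta .$$
The first term is at most $R_2^{-m}p_m(a)$, by Proposition 4.1. The second has the same bound by (4.1), because its integrand is supported in $|f|\ge R_2$. The third integrand is supported in $|f|\ge R_1$, so that term is at most $(c_0(t)+1)R_1^{-m}p_m(a)$. Thus
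$$|\tau_a-q_*(\kappa\hat a)|\le R^{-m}p_m(a)\quad\text{near }t,\tag{6.2}$$
on a neighborhood independent of $a$ and $m$.

Proposition 4.1 also gives $|\tau_a|\le\nu^{-m}p_m(a)$. By Lemma 6.1 and (6.1), we obtain $R$-bounded functions $\sum\psi_\alpha q_*(\kappa_\alpha\hat a)$ that approximate $\tau_a$ uniformly, with error $O(R^{-m})$ for all $m$. By interpolation they converge in $\mathcal S(T)$. The closed graph theorem gives continuity in $a$.

(2) Choose, semi-algebraically in $t$, a point $f\in q^{-1}(t)$, a lift $\eta\in\mathfrak n^*$ of $\partial_j$ at $f$, and a polynomial map $\gamma:\mathfrak n^*\to N$ of bounded degree with $\gamma(f')f=f'$ on $Nf$.

Let $\hat a\in C_c^\infty(U)$. For small $\epsilon$, the map $f'\mapsto\gamma(f')(f+\epsilon\eta)$ embeds a fixed large ball of $Nf$ in $N(f+\epsilon\eta)$. Since $T$ is Hausdorff, the image contains the part of $\operatorname{supp}\hat a$ in that orbit. The symplectic form pulls back to the polynomial form $\pm d\langle f+\epsilon\eta,\gamma^{-1}d\gamma\rangle$. Differentiating at $\epsilon=0$ gives
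$$\partial_j\tau_a(t)=\int_{Nf}\big(\partial_{\gamma(f')\eta}\hat a+\wp\,\hat a\big)\,d\beta(f'),$$
where $\wp$ is a polynomial of bounded degree in the jump coordinates. The integrand defines $D_{t,j}$.

Now let $a\in A_U$, fix $t$, and let $R\to\infty$. The difference in (6.2) is $O(R^{-m})$ on a ball of radius $R^{-M}$, and its second derivatives are $O(R^M)$. So its gradient at $t$ tends to $0$. Also $\kappa=1$ on a neighborhood of $Nf\cap\{|f'|\le R\}$, and $|d\kappa|=O(R^M)$. Hence the formula for $\kappa\hat a$ converges to the formula for $\hat a$. ∎

## 7. The local structure of $A_U$

### 7.1. Separating an orbit

Let $\mathcal D_d$ be the Weyl algebra of polynomial differential operators on $\mathbb R^d$.

**Lemma 7.1.** *There is $l$ such that each $\pi_t$ has a realization on $L^2(\mathbb R^d)$, with smooth vectors $\mathcal S(\mathbb R^d)$, with the following properties. The algebra $\mathfrak n$ acts by elements of $\mathcal D_d$ of degree at most $l$, and the generators of $\mathcal D_d$ have lifts in $\mathcal U_l$. These data can be chosen semi-algebraically in $t$.*

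*Proof.* A polarization and a weak Malcev basis through it give a realization by operators of bounded degree, depending semi-algebraically on these choices [CG, §4.1]. By semi-algebraic choice, it suffices to bound the degree of the lifts for one choice on each orbit.

We follow Kirillov's induction. Either $\pi$ factors through a proper quotient, or it is induced from a representation $\pi_0$ of an ideal $\mathfrak n_0$, with $\mathfrak n=\mathbb RW\oplus\mathfrak n_0$. In the second case the new coordinate $y$ and $\partial_y$ lie in $\pi(\mathcal U_1)$, and
$$1\otimes\pi_0(u)=\sum_j y^j\,\pi((\operatorname{ad}W)^ju)/j!\qquad(u\in\mathcal U(\mathfrak n_0)).$$
So each step multiplies the degree bound by at most $1+\dim\mathfrak n$. ∎

For an integer $k$, let $\Delta$ and $\Sigma_t$ be the sums $\sum u^*u$ over orthonormal bases of $\mathcal U_k$ and of $I_t\cap\mathcal U_k$ respectively.

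**Lemma 7.2.** *There is $k$ with the following property. If $\mathcal Z\subset\mathfrak n^*$ is closed, invariant and disjoint from $q^{-1}(t)$, and $R\ge2$, then for some $\Lambda\ge1$ the element*
$$Q=\Delta/R+\Lambda\Sigma_t$$
*satisfies $\pi_f(Q)\ge1$ for all $f\in\mathcal Z$. If $\mathcal Z$ varies semi-algebraically with $t$, then $\Lambda$ can be chosen semi-algebraic in $(t,R)$.*

*Proof.* We first work over $\mathbb C$. Consider any surjection $\mathcal U\to\mathcal D_d$ with the degree bounds of Lemma 7.1, and let $I$ be its kernel. It is generated by the Weyl relations among the lifts, together with the relations expressing a basis of $\mathfrak n$ through the lifts. These lie in $I\cap\mathcal U_{k_0}$ for a fixed $k_0$. This subspace is $\operatorname{ad}\mathfrak n$-stable, so it generates $I$ as a right ideal.

Let $x$ be a complex plane of dimension at most $d$ with $I\not\subset\mathcal J_x$. The associated graded module of $\mathcal U/\mathcal J_x$ is a polynomial ring in at most $d$ variables. So its proper quotient $\mathcal U/(I+\mathcal J_x)$ is zero or has Gelfand–Kirillov dimension less than $d$. This quotient is a $\mathcal D_d$-module, so it vanishes by Bernstein's inequality. Thus, for some $k$,
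$$1\in I\cap\mathcal U_k+\mathcal J_x\cap\mathcal U_k.\tag{7.1}$$
The pairs consisting of such a surjection and such a plane form a constructible set. The conditions (7.1) define an increasing sequence of constructible subsets that exhaust it. Since $\mathbb C$ is uncountable, a single $k\ge1$ works for all pairs.

If $x\subset\mathcal Z$ is a real plane, then $I_t\not\subset\mathcal J_x$. Otherwise $I_t$ would annihilate $\pi_x$ by (2.1), and so would lie in $I_f$ for $f\in x$.

We claim that for large $\Lambda$,
$$|\ell(1)|^2\le|\ell|^2/R+\Lambda\,\big|\ell|_{I_t\cap\,\mathcal U_k}\big|^2\tag{7.2}$$
for every $\ell\in\mathcal U_k^*$ that kills $\mathcal J_x\cap\mathcal U_k$ for some plane $x\subset\mathcal Z$ of dimension at most $d$.

If not, take counterexamples with $|\ell|=1$ and $\Lambda\to\infty$. They satisfy $|\ell(1)|^2\ge1/R$, and $\ell(Y)=if_x(Y)\ell(1)$ for $Y\in\mathfrak p$. So the points $f_x$ are bounded, and a subsequence of $(\ell,x)$ converges. The limit functional kills both summands in (7.1) but does not kill $1$, a contradiction.

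Condition (7.2) is semi-algebraic in the parameters. Given $f\in\mathcal Z$, choose a Lagrangian plane $x\ni f$. Apply (7.2) to $\ell(u)=(\pi_x(u)v)(n)$ and integrate over $N/P$. The result is $\|v\|^2\le\langle\pi_x(Q)v,v\rangle$. ∎

### 7.2. Local units

Take $Q$ for $\mathcal Z=\mathfrak n^*\setminus U$, and put
$$\epsilon=1/(R\Lambda),\qquad h=b_\epsilon(1-Q)b_\epsilon,\qquad g=\phi(h),\qquad g'=\phi(2h).$$
By Lemmas 2.1 and 7.2, $g$ and $g'$ are moderate in $A_U$. Also $0\le g\le1$ and $g=gg'$.

**Lemma 7.3.**

1. *For $s$ near $t$, we have $\|\pi_s(a-ga)\|\le R^{-m}p_m(a)$ for all $m$ and all $a\in A_U$.*
2. *Let $a_t\in A$ be a moderate family depending only on $t$, and let $\delta>0$. For a suitable semi-algebraic $R=R(t)$, we have $|\tau_{D_{t,j}(a_t-ga_t)}(t)|\le\delta$ for all $j$.*

*Proof.* Put $\phi_m(\lambda)=(1-\phi(\lambda))(1-\lambda)^{-m}$. By (2.3) and the bound $|Q|=O(1/\epsilon)$,
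$$a-ga=\phi_m(h)(1-h)^ma=\phi_m(h)(Q^ma+a'),\qquad p(a')\le\epsilon^mp'(a).\tag{7.3}$$

(1) By compactness, for $s$ near $t$, every Lagrangian plane $x\subset q^{-1}(s)$ with $\nu(x)\le1/\epsilon$ is within $\epsilon$ of a Lagrangian plane $x_0\subset q^{-1}(t)$. We claim that for every Lagrangian plane $x\subset q^{-1}(s)$,
$$Q^m\equiv u_m\pmod{\mathcal J_x},\qquad u_m\in\mathcal U_{2km},\quad|u_m|\le\nu(x)^{M_m}R^{-m}.$$

In the induction step, $Q^{m+1}\equiv u_m\Delta/R+\Lambda u_m\Sigma_t$. If $\nu(x)>1/\epsilon$, then $\Lambda\le\nu(x)/R$ and we are done. Otherwise $u_m\Sigma_t\in I_t\subset\mathcal J_{x_0}$. By PBW,
$$u_m\Sigma_t=\sum_i(Y_i-if_{x_0}(Y_i))u_i',\qquad|u_i'|\le\nu(x)^M|u_m|,$$
where $Y_i$ is an orthonormal basis of the subalgebra of $x_0$. Each first factor is within $\epsilon\,\nu(x)^M$ of an element of $\mathcal J_x\cap\mathcal U_1$. Since $\Lambda\epsilon=1/R$, the claim follows.

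Now $k_{Q^maa^*Q^m}(x)=k_{u_maa^*u_m^*}(x)$. By (2.2) and Proposition 4.1, the Hilbert–Schmidt norm of $\pi_s(Q^ma)$ is at most $R^{-m}p_m(a)$. Since $\|\phi_m(h)\|\le2^m$, (7.3) gives (1).

(2) The functional $\Theta(a)=\tau_{D_{t,j}a}(t)$ satisfies $|\Theta(a)|\le c_1(t)p(a)$ on $A$, with a fixed $p$ and a semi-algebraic $c_1$. It factors through $\pi_t\otimes F$ for a fixed unipotent representation $F$, on which $I_t$ acts strictly triangularly. So $\Theta$ kills the terms of (7.3) that contain at least $\dim F$ factors $\Sigma_t$.

The other terms of $Q^m$ have coefficients at most $\epsilon^{-\dim F}R^{-m}$. By Lemma 2.1(2),
$$|\Theta(a-ga)|\le c_1(t)\,\epsilon^{-M}R^{-m}p_m(a),$$
with $M$ independent of $m$. By §2.3 there is $M'$ such that $1/\epsilon\le R^{M'}$ once $R$ exceeds a semi-algebraic function of $t$. Fix an integer $m\ge MM'+1$, and then take $R(t)$ large. ∎

### 7.3. Rank one projections

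**Lemma 7.4.** *Let $e,g'\in A_U$ be any moderate Hermitian families such that $\pi_t(e)$ is a rank one projection. There are moderate $w_1,\dots,w_L\in A+\mathbb C$, with $L$ moderate, such that*
$$\Big\|\pi_s\Big(g'^2-\sum g'w_jew_j^*g'\Big)\Big\|\le1/2\quad\text{for }s\text{ near }t.$$
*If $g\in A_U$ is moderate and $g=gg'$, then $\pi_s(g)=\sum_{j\le L}\pi_s(a_jea_j')$ near $t$, with moderate $a_j,a_j'\in A_U$.*

*Proof.* Use the realization of Lemma 7.1, and write $\pi_t(e)=vv^*$. Applying lifts of elements of $\mathcal D_d$ shows that $v$ and the kernel of $\pi_t(g')$ are moderate Schwartz functions.

For $\zeta\in\mathbb R^{2d}$, let $W(\zeta)=\exp(i\pi_t(u_\zeta))$ be the Weyl operator, where $u_\zeta\in\mathcal U_l$ is Hermitian and linear in $\zeta$. Moyal's identity gives
$$\pi_t(g'^2)=(2\pi)^{-d}\int\pi_t(g')W(\zeta)vv^*W(\zeta)^*\pi_t(g')\,d\zeta .$$
The function $\zeta\mapsto\pi_t(g')W(\zeta)v$ is a moderate vector-valued Schwartz function. So a Riemann sum with moderately many moderate nodes is within $1/8$ of the integral in trace norm.

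Replace $W(\zeta)$ by the image of $\exp(ib_\epsilon u_\zeta b_\epsilon)$. By Duhamel's formula, the error on $v$ is at most
$$\sup_{0\le\theta\le1}\|\pi_t(b_\epsilon u_\zeta b_\epsilon-u_\zeta)W(\theta\zeta)v\|.$$
By (2.3) this is $\epsilon$ times a moderate quantity. Choose $1/\epsilon$ moderate and large, and absorb the weights of the Riemann sum into the $w_j$. Then $h=g'^2-\sum g'w_jew_j^*g'$ satisfies $\tau_{h^2}(t)\le1/16$. By Proposition 6.2, $\tau_{h^2}\le1/4$ near $t$. This proves the first assertion.

For the second, note that $g(1-h)=\sum gw_jew_j^*g'$. Multiply on the right by $G(h)$, where $G\in C_c^\infty(\mathbb R)$ equals $(1-\lambda)^{-1}$ on $[-1/2,1/2]$. ∎

From now on we identify $a\in A_U$ with the operator field $s\mapsto\pi_s(a)$ on $T$.

**Proposition 7.5.** *There are a moderate Hermitian family $e\in A_U$ and a semi-algebraic $c(t)\geq2$ with the following properties. The field $e$ consists of rank one projections on $B(t,1/c(t))$. For every smooth $\psi$ compactly supported in this ball, the field $\psi e$ belongs to $A_U$, and $p(\psi e)\le c(t)^Mp'(\psi)$.*

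*Proof.* **Step 1: the projection.** Let $v_0$ be the unit Gaussian in the realization of Lemma 7.1. Put $\mathsf N=\sum u_j^*u_j$, where the $u_j$ lift the annihilation operators. Then $1-\pi_t(\mathsf N)\le v_0v_0^*$.

Take $Q$ as in §7.2, with $R$ so large that $\langle\pi_t(Q)v_0,v_0\rangle\le1/4$. Then choose a new $\epsilon$, so small that $h=b_\epsilon(1-\mathsf N-Q)b_\epsilon$ satisfies $\langle\pi_t(h)v_0,v_0\rangle\ge1/2$. Both choices can be made semi-algebraic in $t$.

The operator $\pi_t(h)$ has exactly one positive eigenvalue, and $\pi_f(h)\le0$ for $f\notin U$. So $e_0=\phi(h)$ is moderate in $A_U$, and $\pi_t(e_0)$ is a rank one projection. Near $t$, both $\tau_{e_0}$ and $\tau_{e_0^2}$ are within $1/100$ of $1$. Thus one eigenvalue exceeds $1/2$ and the others are less than $1/4$. Put $e=\phi(e_0)$.

**Step 2: coordinates.** Let $s_1,\dots,s_r$ be the chart coordinates, centered at $t$. Take a moderate bump function $\kappa\in C_c^\infty(U)$, supported over the chart, with $q_*\kappa(t)=1$. Define $a^{(i)}\in A$ by $\widehat{a^{(i)}}=\kappa\cdot(s_i\circ q)$. Then $\partial_j\tau_{a^{(i)}}(t)=\delta_{ij}$.

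By Proposition 6.2(2) and Lemma 7.3(2), there are moderate $g=gg'$ such that the matrix $\partial_j\tau_{ga^{(i)}}(t)$ is within $1/4$ of the identity. Write $g=\sum a_jea_j'$ near $t$, by Lemma 7.4. Let $h_i$ be the Hermitian part of $\sum_ja_j'a^{(i)}a_j$. Near $t$ we have
$$\theta_i:=\tau_{eh_ie}=\operatorname{Re}\tau_{ga^{(i)}}.$$
So there is a coordinate ball $B$ about $t$, of semi-algebraic radius, on which $e$ is a rank one projection and $\|d\theta-\mathrm{Id}\|\le1/2$. The map $\theta$ embeds $B$ in $\mathbb R^r$, and the derivatives of its inverse are moderate.

**Step 3: multipliers.** Apply Lemma 7.2 to $\mathcal Z=\mathfrak n^*\setminus q^{-1}(B)$, with $R\ge4\tau_{e\Delta e}(t)$, and call the result $Q'$. The moderate element $e'=\phi(e(1-Q')e)$ vanishes outside $B$. On $B$ it equals $\chi e$, where $\chi=\phi(1-\tau_{eQ'e})$. Since $\tau_{eQ'e}(t)\le1/4$, we have $\chi=1$ on a ball $B(t,1/c(t))\subset B$.

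The Hermitian elements $e'$ and $e'h_ie'=\chi^2\theta_ie$ commute. Given $\psi$, extend $\psi\circ\theta^{-1}$ by zero and put
$$G(\lambda_0,\lambda)=\phi(\lambda_0)\,\phi(2-\lambda_0)\,(\psi\circ\theta^{-1})(\lambda/\lambda_0^2).$$
Then $G(e',e'h_1e',\dots,e'h_re')=\psi e$. Lemma 2.1(2) gives the estimate, after enlarging $c$. ∎

## 8. The smooth equivalence

### 8.1. Gluing

For $s\in T$, let $R=R(s)$ be the least power of $2$ with $R\ge\nu(s)$. Proposition 7.5 and Lemma 6.1 give an $R$-bounded $e_s$ that has the properties in that proposition on $B(s,R^{-M})$, with $c$ replaced by a power of $R$. For large $M$, the function $\nu$ varies by at most a factor of $2$ on this ball.

Increase $M$, and let $s'\in B(s,R^{-M})$. Lemmas 7.4 and 6.1, applied to $g'=e_s$ and $e=e_{s'}$, give $R^{O(1)}$ elements $w_j$, all $R$-bounded, with $\sum\|\pi_s(e_sw_je_{s'})\|^2\ge1/2$. Normalizing the largest term gives an $R$-bounded $a_{ss'}\in e_s(A+\mathbb C)e_{s'}$ of norm $1$ at $s$. By Proposition 6.2, its norm stays above $1/2$ on a ball of radius $R^{-O(1)}$ about $s$.

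Apply the construction of (6.1), with a larger $M$, on each dyadic shell of $\nu$. We obtain a locally finite cover by small coordinate balls $V_i$, points $s_i$, and real functions $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$. Write $R_i=R(s_i)$. The $\chi_i$ are $R_i$-bounded, and only $R^{O(1)}$ indices have $R_i\le R$.

Put $e_i=e_{s_i}$, and put $a_{ij}=a_{s_is_j}$ when $V_i$ meets $V_j$. Call a family of functions or forms on the $V_i$, or on their intersections, *tempered* if each derivative is bounded by a power of $R_i$. For a global form this is the usual notion. On $V_i\cap V_j$, the function $\|a_{ij}\|=\tau_{a_{ij}a_{ij}^*}^{1/2}$ and its inverse are tempered.

By Theorem C, $C^*(N)_U$ is the algebra of compact operators of a continuous field $\mathcal H$ of Hilbert spaces over $T$. Choose continuous unit sections $v_i$ of $e_i\mathcal H$ over $V_i$. Then
$$v_iv_j^*=c_{ij}\,a_{ij}/\|a_{ij}\|,$$
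with $c_{ij}$ continuous and of modulus one.

**Lemma 8.1.** *The $v_i$ can be chosen so that the $c_{ij}$ are smooth and tempered.*

*Proof.* We first note that the inclusion of tempered forms into smooth forms on $T$ is a quasi-isomorphism (compare [AG]). Indeed, use the topology of finite semi-algebraic covers. Both complexes resolve the constant sheaf, since every open set has a finite cover by copies of $\mathbb R^r$, where the Poincaré homotopy preserves tempered forms. Their terms are acyclic, by partitions of unity.

The product $c_{ij}c_{jk}\bar c_{ik}$ is the complex conjugate of $\tau_{a_{ij}a_{jk}a_{ik}^*}$, divided by the three norms. So it is smooth and tempered. The sheaf of continuous circle-valued functions modulo smooth ones is the fine sheaf $C^0_{\mathbb R}/C^\infty_{\mathbb R}$. Hence we can change the phases of the $v_i$ to make the $c_{ij}$ smooth.

Put $\theta_{ij}=d\arg c_{ij}$ and $\alpha_i=\sum_k\chi_k^2\theta_{ik}$. Then
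$$\theta_{ij}-\alpha_i+\alpha_j=\sum_k\chi_k^2(\theta_{ij}+\theta_{jk}-\theta_{ik})$$
is tempered, and so is $d\alpha_i-d\alpha_j$. For $\omega=\sum\chi_k^2\,d\alpha_k$, it follows that $d\alpha_i-\omega$ and $d\omega$ are tempered.

By the first paragraph, $\omega-d\gamma$ is tempered for some real smooth $1$-form $\gamma$. Thus $d(\alpha_i-\gamma)$ is tempered. The Poincaré homotopy on $V_i$ gives real functions $\lambda_i$ such that $\alpha_i-\gamma-d\lambda_i$ is tempered. Now replace $v_i$ by $e^{-\sqrt{-1}\lambda_i}v_i$. The new forms $\theta_{ij}-d\lambda_i+d\lambda_j$ are tempered, and hence so are the new $c_{ij}$. ∎

Put $\xi_i=\chi_iv_i$. For a tempered function $\psi$ on $T$, Proposition 7.5 shows that
$$\psi\,\xi_i\xi_j^*=\big(\psi\chi_i\chi_jc_{ij}\|a_{ij}\|^{-1}e_i\big)\,a_{ij}\tag{8.1}$$
belongs to $A_U$ and is $R_i$-bounded. For $\psi\in\mathcal S(T)$ it satisfies $p(\psi\xi_i\xi_j^*)\le R_i^{-m}p'(\psi)$.

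### 8.2. The representation $\Omega$

Define $\Omega$ to be the space of continuous sections $\xi$ of $\mathcal H$ such that every field $\xi\xi_i^*$ belongs to $A_U$, and all the seminorms $\sup_iR_i^m\,p(\xi\xi_i^*)$ are finite.

Since $\xi=\sum(\xi\xi_i^*)\xi_i$, this is a closed subspace of the rapidly decreasing sequences in $A_U$. So it is a nuclear object of $\mathcal S\mathrm{Mod}(N)$. By (8.1), the $\xi_i$ are $R_i$-bounded in $\Omega$. The same formula for $\xi$ then shows that $\Omega\in\mathcal S\mathrm{Mod}(N)_U$.

The identity $\psi\xi\xi_i^*=\sum_j(\xi\xi_j^*)(\psi\xi_j\xi_i^*)$ shows that each tempered function acts continuously on $\Omega$, and that $\Omega$ is a Fréchet $\mathcal S(T)$-module. Write $\eta^*$ for the element of $\overline\Omega$ corresponding to $\eta\in\Omega$. We have continuous, mutually associative pairings
$$\xi\eta^*=\sum_i(\xi\xi_i^*)(\eta\xi_i^*)^*\in A_U,\qquad\eta^*\xi=\tau_{\xi\eta^*}\in\mathcal S(T).$$

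**Proposition 8.2.** *The maps $\Omega\hat\otimes\overline\Omega\to A_U$ and $\overline\Omega\hat\otimes\Omega\to\mathcal S(T)$ are onto. There are $R$-bounded Hermitian elements $G_R\in A_U$, for $R=2,4,8,\dots$, such that*
$$p(a-G_Ra)\le R^{-m}p'(a)\qquad(a\in A_U).\tag{8.2}$$

*Proof.* For $\psi\in\mathcal S(T)$, the series $\sum\xi_i^*\otimes\psi\xi_i$ converges and maps to $\psi$.

Let $\nu(s)\le R$. By Lemmas 7.3(1) and 6.1, there are $R$-bounded $g_s=g_sg_s'$, with $0\le g_s\le1$, such that $a-g_sa$ has norm at most $R^{-m}p_m(a)$ at each point of $B(s,R^{-M})$.

Choose $i$ with $|\chi_i(s)|\ge R^{-O(1)}$. After increasing $M$, a bound of this kind holds throughout the ball. By Lemmas 7.4 and 6.1, we may also assume that $g_s=\sum a_je_ia_j'$ there, with $R^{O(1)}$ terms, all $R$-bounded. With $\psi_\alpha$ as in (6.1), we get
$$\psi_\alpha g_{s_\alpha}=\sum_j(\psi_\alpha\chi_i^{-2}a_j\xi_i)(a_j'^*\xi_i)^* .$$
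So $G_R=\sum\psi_\alpha g_{s_\alpha}$ is the image of an $R$-bounded element $\Gamma_R\in\Omega\hat\otimes\overline\Omega$, and $0\le G_R\le1$.

Proposition 4.1 gives $\|\pi_s(a)\|\le\nu(s)^{-m}p_m(a)$. Hence $\|a-G_Ra\|\le R^{-m}p_m(a)$, and Lemma 2.1(1) gives (8.2).

Put $d_R=G_{2R}-G_R$. By (8.2) for $a$ and $a^*$, both $d_Ra$ and $ad_R$ decrease rapidly. So the series
$$\Gamma_2\cdot aG_2+\sum_R\big(\Gamma_{2R}\cdot ad_R+d_Ra\cdot\Gamma_R\big)$$
converges in the bimodule $\Omega\hat\otimes\overline\Omega$. Its image telescopes to $\lim G_RaG_R=a$. ∎

*Proof of Theorem A.* Assume (1). By Lemma 3.2, the constructions above apply, and Proposition 8.2 gives (2). Both $A_U\hat\otimes\Omega$ and, by associativity, $\Omega\hat\otimes\mathcal S(T)$ map onto $\Omega$. So $C$ and $I$ take values in the stated categories. They preserve nuclearity because $\Omega$ is nuclear.

Consider the natural maps
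$$IC(V)\to V,\quad\xi\otimes\eta^*\otimes v\mapsto(\xi\eta^*)v;\qquad CI(\rho)\to\rho,\quad\eta^*\otimes\xi\otimes w\mapsto(\eta^*\xi)w.$$
They are onto by Proposition 8.2. If $\zeta\in IC(V)$ has image $v$, then $(\xi\eta^*)\zeta=\xi\otimes\eta^*\otimes v$. This holds on pure tensors by associativity, and in general by continuity. So $A_U$ annihilates the kernel of the first map. In the same way $\mathcal S(T)$ annihilates the kernel of the second.

Both algebras have sequential approximate identities. These converge to the identity on every module for which the completed action map is onto [dC2, §2.3]. So both kernels vanish, and both maps are isomorphisms by the open mapping theorem.

Evaluation at $t$ maps $\Omega$ onto the smooth vectors of $\pi_t$, since these form a simple $A$-module [Ho]. Suppose $\xi(t)=0$. Then $(\eta\eta'^*)\xi=\eta(\eta'^*\xi)$ lies in $\mathfrak m_t\Omega$, where $\mathfrak m_t\subset\mathcal S(T)$ is the ideal of $t$. So $\xi=\lim G_R\xi$ lies in $\overline{\mathfrak m_t\Omega}$. This identifies $I(\mathcal S(T)/\mathfrak m_t)$ as claimed.

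Now let $U$ be any set as in the theorem that satisfies (2), with bimodules $E,E'$. Let $a=\xi\eta\in A_U$, where $\xi\in E$ and $\eta\in E'$. The elements $\eta a'\xi$ and $\eta a''\xi$ commute, so
$$aa'aa''a=aa''aa'a$$
for all $a',a''\in A_U$. By density this holds for all $a',a''\in C^*(N)_U$. Testing it on rank one operators shows that $\pi(a)$ has rank at most one in every irreducible representation $\pi$.

Thus the hereditary subalgebra generated by $a^*a$ is commutative. Its spectrum $\{\pi:\pi(a)\ne0\}$ is an open Hausdorff subset of $U/N$, on which Fell's condition holds.

Given two points of $U/N$, both bilinear maps $(\xi,\eta)\mapsto\pi(\xi\eta)$ are non-zero, so a single such $a$ is non-zero at both. Hence $U/N$ is Hausdorff and $C^*(N)_U$ has continuous trace. Theorem C and Lemma 3.2 give (1). ∎

## 9. Non-singular representations

*Proof of Theorem B.* On $\Omega$, the element $z$ acts by the nowhere vanishing Nash function $\Phi$ on $T$. Since $1/\Phi$ is tempered, $z$ is invertible on $\Omega$ and hence on every $I(\rho)$. By Theorem A, this proves one implication.

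Conversely, let $z$ be bijective on $V$, and let $v\in V$. For $R=2,4,8,\dots$ put $h_R=R^2z^2b_{1/R}^2\ge0$. By Lemma 2.1, $\phi(h_R)$ is $R$-bounded in $A_U$. By (2.3), for every $m$,
$$v=R^{-2m}h_R^m\,z^{-2m}v+O(R^{-2m}).$$
Apply $1-\phi(h_R)$. On $[0,\infty)$ the function $\lambda^m(1-\phi(\lambda))$ has compact support, and the exponent in Lemma 2.1(2) does not depend on the function. So $v-\phi(h_R)v$ decreases rapidly in $V$.

Put $a_R=\phi(h_{2R})-\phi(h_R)$. Then $a_Rv$ decreases rapidly. By a diagonal argument, we can choose powers of two $S=S(R)$ such that $\log S/\log R\to\infty$ and $S^Ma_Rv\to0$ for every $M$. By (8.2), the series
$$\phi(h_2)\otimes v+\sum_R\big(G_S\otimes a_Rv+(a_R-G_Sa_R)\otimes v\big)$$
converges in $A_U\hat\otimes V$. Its image is $\lim\phi(h_R)v=v$. ∎
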